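# Global stability of outflow boundary layers for the full compressible Navier–Stokes equations, with a threshold independent of the data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the outflow problem for a viscous, heat-conducting ideal gas on the half line. We prove that a non-degenerate stationary solution of small amplitude attracts all $H^1$ initial data with positive density and temperature. The admissible amplitude depends only on the gas and the far-field state. In earlier large-data theorems it shrinks to zero as the data grow. We also prove stability of the degenerate (transonic) stationary solution under large perturbations, with a data-dependent threshold.

## 1. Introduction and results

On $x>0$ consider
$$
\rho_t+(\rho u)_x=0,\qquad \rho\dot u=\sigma_x,\qquad c_v\rho\dot\theta=\kappa\theta_{xx}+\sigma u_x. \tag{1.1}
$$
Here $\dot f=f_t+uf_x$, $\sigma=\mu u_x-P$, $P=R\rho\theta$ and $c_v=R/(\gamma-1)$. The constants $R,\mu,\kappa>0$ and $\gamma>1$ are arbitrary. Write $U=(\rho,u,\theta)$ and $V=(u,\theta)$. The outflow problem is
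$$
U(0,\cdot)=U_0,\qquad V(t,0)=V_-=(u_-,\theta_-),\qquad U(t,\infty)=U_+, \tag{1.2}
$$
with $u_\pm<0$ and $\rho_+,\theta_\pm>0$. Put $\delta=|V_--V_+|$ and $M_+=|u_+|/\sqrt{\gamma R\theta_+}$.

Kawashima, Nakamura, Nishibata and Zhu [2] constructed stationary solutions $\tilde U(x)$ for small $\delta$. They exist for all such $V_-$ if $M_+>1$, for $V_-$ on a curve if $M_+<1$, and for $V_-$ in a region if $M_+=1$. For $j=0,1,2$ they satisfy
$$
|\partial_x^j(\tilde U-U_+)|\le C_*\delta e^{-c_*x} \tag{ND}
$$
when $M_+\ne1$, and otherwise
$$
M_+=1,\qquad |\partial_x^j(\tilde U-U_+)|\le C_*\frac{\delta^{j+1}}{(1+\delta x)^{j+1}}+C_*\delta e^{-c_*x}. \tag{DG}
$$
We call a constant *structural* if it depends only on $R,\gamma,\mu,\kappa,U_+,C_*,c_*$.

### Previous results

Stability under small perturbations was proved in [2]. Qin [3] allowed partially large perturbations in case (ND) when $\gamma$ is close to 1. Wan, Wang and Zou [1] allowed large perturbations in case (ND) for every $\gamma$. Wan, Wang and Zhao [4] extended that method to superpositions with a rarefaction wave. For the isentropic system see Huang and Qin [5].

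The theorem of [1] is the best large-data result for this problem that I know of. See also the account in [6], which constructs profiles of large amplitude. The threshold in [1] depends on the data. Section 3 there requires, among other conditions,
$$
\delta\le\epsilon_0\left(\frac{\inf\rho_0\,\inf\theta_0}{\sup\rho_0\,\sup\theta_0}\right)^{10}.
$$
So for a fixed non-constant profile it covers only a restricted set of data. Data-dependent thresholds also occur in recent large-data results for other waves [7]. In case (DG), the results I know of [2, 8] require small perturbations.

### New results

Call $U_0$ *admissible* if
$$
U_0-U_+\in H^1(\mathbb R_+),\qquad \inf\rho_0>0,\qquad\inf\theta_0>0,\qquad V_0(0)=V_-.
$$
It has *size $M$* if $\|U_0-U_+\|_{H^1}\le M$ and $\rho_0,\theta_0\ge 1/M$. Write $U-\tilde U=(\phi,\psi,\vartheta)$, $W=(\psi,\vartheta)$ and $\|\cdot\|=\|\cdot\|_{L^2(\mathbb R_+)}$.

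**Theorem 1.** There is a structural constant $\delta_*>0$ with the following property. Let $\tilde U$ be a stationary solution satisfying (ND) with $\delta\le\delta_*$. Then for **every** admissible $U_0$, problem (1.1)–(1.2) has a unique global solution. If $U_0$ has size $M$, there is $K=K(M)$ such that
$$
K^{-1}\le\rho,\theta\le K,\qquad
\sup_{t\ge0}\|U-\tilde U\|_{H^1}^2+\int_0^\infty\big(\|\phi_x\|^2+\|W_x\|_{H^1}^2\big)dt\le K. \tag{1.3}
$$
Moreover,
$$
\|U(t)-\tilde U\|_{L^\infty}+\|(U(t)-\tilde U)_x\|\to0\qquad(t\to\infty). \tag{1.4}
$$

In particular, for these boundary data $\tilde U$ is the only stationary or time-periodic solution in the admissible class, of any amplitude.

**Theorem 2.** For every $M$ there is $\delta_M>0$ such that, if $\tilde U$ satisfies (DG) with $\delta\le\delta_M$, every admissible $U_0$ of size $M$ generates a unique global solution satisfying (1.3) and (1.4).

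Theorem 1 removes the dependence on the data from the theorem of [1]. Theorem 2 extends that theorem to the case it excludes. I do not know whether $\delta_M$ can be taken independent of $M$.

### Method

The errors in the usual relative entropy identity grow with the size of the solution. We instead take the entropy relative to the constant state $U_+$ and add a bounded corrector. The corrector is switched off where $V$ is far from $V_+$ and where too much mass has accumulated near the boundary. Three auxiliary functionals bound the cost of this truncation *linearly* in the dissipation, with structural constants (Section 3). Two of them are interaction functionals in the spirit of Bony [9] and of the div–curl lemma.

Section 4 derives all remaining bounds with no further smallness. It uses classical ideas of Kazhikhov–Shelukhin [10], Jiang [11] and Kanel' [12], as does [1].

## 2. Preliminaries

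A solution on $[0,T]$ satisfies $U-\tilde U\in C([0,T];H^1)$ and $W\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$, with $\rho,\theta$ bounded away from zero. We use the standard local theory [1, Proposition 2.1], in which $\tilde U$ only serves to lift the boundary values: data of size $M$ generate a unique solution on an interval whose length depends only on $M$ and structural constants.

The letters $c,C$ denote positive structural constants, and $\int$ without limits means $\int_0^\infty dx$. Let $r=\frac1{10}\min(|u_+|,\theta_+)$. Throughout, $\delta\le\delta_0\le1$, where the structural constant $\delta_0$ ensures $|\tilde V-V_+|\le r/2$. Both (ND) and (DG) imply
$$
|\partial_x^j(\tilde U-U_+)|\le \frac{C\delta}{(1+x)^{j}}\quad(j\le2),\qquad \|\tilde U-U_+\|^2\le C\delta,\qquad \int x|\tilde U'|^2\le C\delta^2. \tag{2.1}
$$

Define
$$
m(t)=|u_-|\rho(t,0),\qquad m_+=\rho_+|u_+|=-\tilde\rho\tilde u,\qquad \xi(t,x)=\int_0^x\rho\,dx'.
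$$
Then $\dot x=u$, $\dot\xi=-m$, and
$$
\frac d{dt}\int\rho f=\int\rho\dot f-mf|_{x=0},\qquad
\Big(\int_0^x\rho f\Big)^{\!\cdot}=\int_0^x\rho\dot f-mf|_{x=0}.
$$

For a smooth function $G(u,\theta)$, (1.1) gives $\rho\dot G=\partial_xf_G+S_G$, where
$$
f_G=G_u\sigma+\frac\kappa{c_v}G_\theta\theta_x,\qquad
S_G=-\sigma(G_u)_x-\frac\kappa{c_v}\theta_x(G_\theta)_x+\frac1{c_v}G_\theta\sigma u_x. \tag{2.2}
$$
The source $S_A$ vanishes for each component $A$ of $\mathbf A=(1,\ u,\ c_v\theta+u^2/2)$. The corresponding conservation laws are $\mathbf U_t+\mathbf F_x=0$, with $\mathbf U=\rho\mathbf A$ and $\mathbf F=\rho u\mathbf A-f_{\mathbf A}$.

At each time let
$$
\mathcal O_j=\{x:|V-V_+|\ge jr\}\quad(j=1,2),\qquad \mathcal N=\{x:|V-V_+|\le5r\}.
$$
On $\mathcal N$, $V$ is bounded, $-u\ge|u_+|/2$ and $\theta\ge\theta_+/2$. With $\Phi(p)=p-1-\ln p$, set
$$
E=\int\rho\Big[R\Phi\Big(\frac{\rho_+}\rho\Big)+c_v\Phi\Big(\frac\theta{\theta_+}\Big)+\frac{(u-u_+)^2}{2\theta_+}\Big],\qquad b=m\ln\frac m{m_+}-m+m_+,
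$$
$$
d=\frac{\mu u_x^2}\theta+\frac{\kappa\theta_x^2}{\theta^2},\qquad D=\int_{\mathcal N}|W_x|^2+\int_{\mathcal O_1}d,\qquad N(T)=\sup_{[0,T]}E+\int_0^T(D+b)\,dt.
$$

Let $x_*(t)=\inf\mathcal O_1\in(0,\infty]$. Since $W(t,0)=0$, we have $|W|^2\le xD$ on $[0,x_*]$. If $x_*$ is finite, then $|W(x_*)|\ge r/2$. Hence
$$
1\le CxD\quad(x\ge x_*),\qquad \min(|W|^2,1)\le CxD\quad(x\ge0). \tag{2.3}
$$

## 3. The entropy estimate with a structural threshold

**Proposition 3.** There is a structural $\delta_*>0$ such that, under (ND) with $\delta\le\delta_*$, every solution on $[0,T]$ satisfies $N(T)\le C(E(0)+\delta)$.

Fix $T$ and write $N=N(T)<\infty$. The symbol $\mathcal C=\mathcal C(t)$ denotes any nonnegative function with
$$
\int_0^T\mathcal C\,dt\le C(1+N).
$$
Constants may also depend on the exponents $a,\alpha>0$ below. Only finitely many structural values of these exponents are used.

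### 3.1. Weights adapted to the outflow

Let $m_1=(m-2m_+)^+$ on $[0,T]$, extended by zero. Then
$$
m_1(1+\ln^+m_1)\le Cb,\qquad |m-m_+|\le C\sqrt b+m_1. \tag{3.1}
$$
Define
$$
\ell(t)=\sup\Big\{p\in(0,1]:\int_{t-p}^{t+p}m_1\le1\Big\},\qquad \lambda=\ell^{-1}1_{\{\ell<1\}}.
$$
The function $\ell$ is positive and 1-Lipschitz, and $|\ell'|/\ell\le\lambda$ a.e.

If $\ell(t)<1$, then $\int_{t-\ell}^{t+\ell}m_1=1$. So $\lambda$ is at most twice the maximal function of $m_1$. The Hardy–Littlewood weak-type inequality gives $|\{\lambda>p\}|\le Cp^{-1}\int_{\{m_1>p/4\}}m_1$. Since $\lambda$ is either $0$ or greater than $1$,
$$
\int_0^T\lambda\,dt\le|\{\lambda>1\}|+\int_1^\infty|\{\lambda>p\}|\,dp\le C\int_0^Tb\,dt.
$$
Thus $D+b+m_1+\lambda\le\mathcal C$.

Put
$$
\tau(t)=\frac12\int_{-1}^1\int_{t+p\ell(t)}^tm_1\,dt'\,dp.
$$
Then $|\tau|\le1$ and
$$
m_1-\tau'=\frac12\int_{-1}^1m_1(t+p\ell)(1+p\ell')\,dp\in[0,\ell^{-1}].
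$$
Our weights are
$$
z=\xi+\tau+x/\ell,\qquad \omega_a=e^{-az}.
$$
With $\bar m=m-\tau'$, they satisfy
$$
z_x=\rho+\ell^{-1},\qquad \dot z=\frac u\ell-\bar m-\frac{x\ell'}{\ell^2},\qquad 0\le\bar m\le \frac C\ell. \tag{3.2}
$$
We use the following consequences, valid for each fixed $p$, without comment:
$$
(1+\xi+x/\ell)^p\omega_a\le C\omega_{a/2},\qquad \int z_x\omega_a\le C,\qquad \int_x^\infty\rho\omega_a\le\frac{\omega_a}a.
$$
In the proofs, $\omega$ stands for $\omega_a$.

### 3.2. The pressure away from equilibrium

**Lemma 4.** For every $a>0$, $\ \int_{\mathcal O_2}\omega_a\rho P\le\mathcal C$.

*Proof.* Let $\beta$ be a smooth nondecreasing function of $|V-V_+|$, equal to $0$ on $[0,r]$ and to $1$ on $[2r,\infty)$. Put $G=(u-u_+)\beta^4$ and $\Pi=\beta^4\rho P$.

We have $\beta^4\le G_u\le C\beta^2$, and $u-G$ is bounded. Also $G_\theta$ and $\nabla^2G$ are $O(\beta^2)$ and supported in $\{r\le|V-V_+|\le2r\}$. By (2.2),
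$$
\rho f_G\le-\Pi+C\sqrt{\Pi d},\qquad |S_G|\le C\big(\sqrt{\Pi d}+d\,1_{\mathcal O_1}\big).
$$

Let $\Psi=\int_0^x\rho G$ and $J=\int\rho\omega\Psi$. Since $G$ vanishes near $V_-$, we have $\dot\Psi=f_G+\int_0^xS_G$. Hence
$$
J'=\int\rho\omega f_G+\int S_G\Big(\int_x^\infty\rho\omega\Big)-a\int\rho\omega\dot z\,\Psi.
$$
The first two terms sum to at most $-\frac12\int\omega\Pi+CD$.

For the third, note that $\ell\dot z=G+O(1+x/\ell)$ and $\rho G\Psi=\frac12(\Psi^2)_x$. Also $\Psi=0$ on $[0,x_*]$. Integration by parts, Young's inequality and (2.3) bound the third term by
$$
\begin{aligned}
-\frac{a^2}{2\ell}\int\omega z_x\Psi^2+\frac C\ell\int\rho\omega\Big(1+\frac x\ell\Big)|\Psi|
&\le\frac C\ell\int_{x_*}^\infty\rho\omega\Big(1+\frac x\ell\Big)^2\\
&\le CD\int\rho\omega\Big(1+\frac x\ell\Big)^3\le CD.
\end{aligned}
$$
Thus $J'+\frac12\int\omega\Pi\le CD$. Finally, $|J|\le a^{-1}\int\rho\omega|u-u_+|\le C\sqrt E$. Integrate in time. ∎

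Fix a smooth $g(V)\in[0,1]$, equal to $1$ for $|V-V_+|\le2r$ and to $0$ for $|V-V_+|\ge3r$. Put
$$
\Xi=\big(\rho^2+|V_x|^2+x^{-2}+\ell^{-2}\big)1_{\mathcal O_2\cap\mathcal N}.
$$
For each component $A$ of $\mathbf A$, the source $S_{gA}$ vanishes outside $\mathcal O_2\cap\mathcal N$. So (2.2) gives
$$
\begin{gathered}
f_{gA}=gf_A+Af_g,\qquad |f_{gA}|\le C(\rho+|V_x|)1_{\mathcal N},\\
|S_{gA}|+(z_x+x^{-1})|f_g|\le C\Xi.
\end{gathered}\tag{3.3}
$$
Lemma 4, together with $\omega_a\ell^{-2}\le Cx^{-2}$ and $\int_{x_*}^\infty x^{-2}\le CD$, yields
$$
\int\omega_a\Xi\le\mathcal C\qquad\text{for every }a>0. \tag{3.4}
$$

### 3.3. Accumulation of mass near the boundary

Let $B=6\rho_+$, $k=(\xi-Bx)^+$ and $\mathcal K=\{x:k>0\}$.

**Lemma 5.** For every $a>0$, $\ (m+\ell^{-1}+D)\int_{\mathcal K}\omega_a(1+\rho)\le\mathcal C$.

*Proof.* The functional $I=\int\rho\omega kg$ is bounded by $C$, and
$$
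I'=\int\rho g(\omega\dot k+k\dot\omega)-\int(\omega k)_xf_g+\int\omega kS_g.
$$
The last two terms are bounded in absolute value by $C\int\omega_{a/2}\Xi\le\mathcal C$. On $\mathcal N$,
$$
\dot k=(-m-Bu)1_{\mathcal K}\ge(m_+-m_1)1_{\mathcal K},\qquad \dot\omega\ge-a\lambda\omega x/\ell.
$$
Therefore $m_+\int_{\mathcal K}\rho g\omega\le I'+\mathcal C$. By (2.3), $\int\rho(1-g)\omega\le CD$. Integrating in time shows that $\int_{\mathcal K}\rho\omega\le\mathcal C$.

Next,
$$
\int_{\mathcal K}\omega(\rho-B)=\int\omega k_x=a\int\omega kz_x\ge0,
$$
so $\int_{\mathcal K}\omega\le\mathcal C$ as well. To conclude, use $\int\omega(1+\rho)\le C$ and $m+\ell^{-1}\le C+m_1+\lambda$. ∎

**Lemma 6.** For every $a>0$, $\ \int_{\mathcal N}\omega_ak\rho^2\le\mathcal C$.

*Proof.* Let $\Omega=\omega k$. For $G=g$ or $G=ug$, define
$$
H=\frac1x\int_0^xx'\rho G\,dx',\qquad \mathcal B_G=\int\rho\,\Omega gH.
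$$
Then $|H|\le C\xi$ and $|\mathcal B_G|\le C$.

*Step 1: an identity.* We have $H_x=\rho G-H/x$ and
$$
\dot H=f_G+\frac{\Gamma_G}x+\frac1x\int_0^xx'S_G\,dx',
$$
where
$$
\Gamma_G(x)=\int_0^x\Big[\rho G\Big(u(x')-\frac{x'}xu(x)\Big)-f_G\Big]dx'.
$$
Consequently
$$
\mathcal B_G'=\int\rho\Omega(gf_G-Gf_g)+\int\rho\Omega g\frac{\Gamma_G}x+\mathrm{Err}, \tag{3.5}
$$
$$
\mathrm{Err}=\int\rho\dot\Omega gH+\int\Omega HS_g-\int\Big(\Omega_x-\frac\Omega x\Big)Hf_g+\int\frac{\rho\Omega g}x\int_0^xx'S_G\,dx'.
$$
On $\mathcal N$ we have $|\dot\Omega H|\le C(m+\ell^{-1})\omega_{a/2}1_{\mathcal K}$, so Lemma 5 handles the first error term. By (3.3), and Fubini for the last term, the other three are at most $C\int\omega_{a/2}\Xi$. Hence $|\mathrm{Err}|\le\mathcal C$.

Since $\int_{\mathcal N}|V_x|^2\le C(1+D)$, at points $x\in\mathcal N$ we have
$$
\frac{|\Gamma_G|}x\le C\Big(\frac\xi x+\sqrt{\frac{1+D}x}\Big). \tag{3.6}
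$$
For $x\ge x_*$ this is at most $C(1+\xi)(1+D)$, by (2.3). By Lemma 5, the region $x\ge x_*$ contributes at most $\mathcal C$ to the second integral in (3.5).

*Step 2: two differential inequalities.* Put $q(x)=\int_0^x\rho\,(1-x'/x)\,dx'$ and
$$
X=\int\Omega g^2\rho^2,\qquad Z=\int_0^{x_*}\rho\Omega\frac\xi x,\qquad Q=\int_0^{x_*}\rho\Omega\frac qx.
$$
As $\Omega/\xi\le\omega1_{\mathcal K}$, Cauchy–Schwarz and Lemma 5 give
$$
\int_0^{x_*}\rho\Omega(1+\xi)\sqrt{\frac{1+D}x}\le\sqrt{Z\mathcal C}.
$$

For $G=ug$ we have $gf_G-Gf_g=g^2\sigma$. On $\mathcal N$, $\rho\sigma\le-c\rho^2+C(1+|W_x|^2)$. So (3.5), (3.6) and Lemma 5 give
$$
\mathcal B_{ug}'+cX\le CZ+\mathcal C. \tag{3.7}
$$

For $G=g$ the first integral in (3.5) vanishes. On $[0,x_*)$ we have $g=1$ and $f_g=0$, so there
$$
\Gamma_g=u(x)q+\int_0^x\rho\,(u(x')-u(x))\,dx'\le-cq+C\xi\sqrt{x(1+D)}.
$$
Hence
$$
\mathcal B_g'+cQ\le\sqrt{Z\mathcal C}+\mathcal C. \tag{3.8}
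$$

*Step 3: an interpolation inequality.* We claim that
$$
Z\le\mathcal C+C\sqrt{QX}. \tag{3.9}
$$
Points with $\xi/x\le4B$ contribute at most $\mathcal C$ to $Z$, by Lemma 5.

Let $x<x_*$ with $\xi=\xi(x)>4Bx$, and define $x_1$ by $\xi(x_1)=\xi/2$. On $[x_1,x]$ we have $k\ge\xi/4$, and hence $\Omega\ge\Omega(x)/4$. Moreover,
$$
q\ge\frac\xi2\,\frac{x-x_1}x,\qquad \frac{\xi^2}4\le(x-x_1)\int_{x_1}^x\rho^2.
$$
Combining these facts,
$$
\Omega\frac\xi x\le\Big(\Omega\frac qx\Big)^{1/2}\Big(\frac{32}\xi\int_{x_1}^x\Omega\rho^2\Big)^{1/2}.
$$
Integrate against $\rho\,dx=d\xi$ and apply Cauchy–Schwarz. By Fubini, the square of the second factor has integral at most $32(\ln2)X$. This proves (3.9).

*Step 4: conclusion.* Let $\bar X,\bar Z,\bar Q$ be the integrals of $X,Z,Q$ over $[0,T]$, and let $N_1=1+N$. These integrals are finite because $\rho$ is bounded on $[0,T]\times\mathbb R_+$. By (3.7) and (3.8),
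$$
\bar X\le C(N_1+\bar Z),\qquad \bar Q\le CN_1^{1/2}(N_1+\bar Z)^{1/2}.
$$
Then (3.9) gives $\bar Z\le CN_1^{1/4}(N_1+\bar Z)^{3/4}$. Thus $\bar Z+\bar X\le CN_1$. The part of $\mathcal N$ where $g\neq1$ is covered by (3.4). ∎

### 3.4. Truncated conservation laws

Define
$$
\chi=\exp\big(-k^2-x(\ell^{-1}-1)\big),\qquad \Theta=\chi g\in[0,1].
$$
Then $\Theta(t,0)=1$. Since $k(x')\ge\xi(x')-Bx$ for $x'\le x$,
$$
\int_0^x\Theta\rho\le\int_0^\infty e^{-((p-Bx)^+)^2}dp\le Bx+1. \tag{3.10}
$$

**Lemma 7.** We have $(\Theta\mathbf U)_t+(\Theta\mathbf F+\mathbf e_1)_x=\mathbf e_2$, where $\mathbf e_1(t,0)=0$ and, for every $\alpha>0$,
$$
\int e^{-\alpha x}\big(|\mathbf e_1|+|\mathbf e_2|+|\Theta_x|+1-\Theta\big)\le\mathcal C.
$$

*Proof.* By (2.2) and (3.3), the equation holds with
$$
\mathbf e_1=-\chi\mathbf Af_g,\qquad \mathbf e_2=\rho\dot\chi g\mathbf A-\chi_xf_{g\mathbf A}+\chi S_{g\mathbf A}.
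$$
Take $a=\min(1,\alpha/(B+1))$. From $z\le1+k+(B+1)x+x(\ell^{-1}-1)$ we get $e^{-\alpha x}\chi\le C\omega_a$. So (3.3) and (3.4) handle $\mathbf e_1$, $\chi S_{g\mathbf A}$ and $\chi g_x$.

On $\mathcal N$,
$$
|\chi_x|\le C\chi\big(k(1+\rho)+\lambda\big),\qquad |\dot\chi|\le C\chi\big(k(1+m)+\lambda(1+x/\ell)\big).
$$
Lemma 5 handles the term containing $\dot\chi$. The terms $\chi_xf_{g\mathbf A}$ and $\chi_xg$ contribute at most
$$
C\int_{\mathcal N}\omega k(1+\rho^2+|W_x|^2)+C\lambda\int_{\mathcal N}\omega(1+\rho+|W_x|).
$$
The first term is at most $\mathcal C$, by Lemmas 5 and 6. Since $\int\omega^2\le C\ell$, the second is at most $C\lambda(1+\sqrt{\ell D})\le C(\lambda+D)$.

Finally, $1-\Theta\le\int_0^x|\Theta_x|$, which gives the bound for $1-\Theta$. ∎

We need the density perturbation only in a weak norm.

**Lemma 8.** Let $n=\int_0^x(\Theta\rho-\tilde\rho)\,dx'$. For every $\alpha>0$, $\ \int e^{-\alpha x}n^2\le\mathcal C$.

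*Proof.* By (3.10), $|n|\le C(1+x)$. The first equation in Lemma 7 gives
$$
n_t+\tilde un_x=-(m-m_+)-\Theta\rho\psi+O\Big(|\mathbf e_1|+\int_0^x|\mathbf e_2|\Big).
$$
Let $w=e^{-\alpha x}$. Multiply by $2\tilde\rho wn$ and use $\tilde\rho\tilde u=-m_+$. By (2.3), (3.1) and Lemma 7,
$$
\alpha m_+\int wn^2\le\frac d{dt}\int\tilde\rho wn^2+C\sqrt b\int w|n|+C\sqrt D\int w(1+x)|n|\Theta\rho+\mathcal C.
$$
In the last integral write $\Theta\rho=n_x+\tilde\rho$ and $|n|n_x=\frac12(n|n|)_x$. Integration by parts bounds it by
$$
C\int w(1+x)^2|n|\le C\Big(\int wn^2\Big)^{1/2}.
$$
Apply Young's inequality and integrate in time, using $\int\tilde\rho wn^2\le C$. ∎

### 3.5. Proof of Proposition 3

*The corrected entropy.* Let $s=c_v\ln\theta-R\ln\rho$ and $\eta=-\rho s$. Then
$$
\Lambda:=\nabla_{\mathbf U}\eta=\Big(c_v+R-s-\frac{u^2}{2\theta},\ \frac u\theta,\ -\frac1\theta\Big),\qquad
\eta_t+(\Lambda\cdot\mathbf F-R\rho u)_x=-d,
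$$
and $E=\int[\eta-\eta_+-\Lambda_+\cdot(\mathbf U-\mathbf U_+)]$.

At $x=0$ we have $\Lambda=\tilde\Lambda+(R\ln(m/m_+),0,0)$. With $\mathbf h=\tilde\Lambda-\Lambda_+$, it follows that
$$
E'+\int d+Rb=\mathbf h(0)\cdot\mathbf F(t,0).
$$
The corrector is $L=\int\Theta\,\mathbf h\cdot\mathbf U$. By (ND) and (3.10), $|L|\le C\delta$. Lemma 7 gives
$$
L'=\mathbf h(0)\cdot\mathbf F(t,0)+\int\mathbf h'\cdot(\Theta\mathbf F+\mathbf e_1)+\int\mathbf h\cdot\mathbf e_2.
$$
Therefore
$$
(E-L)'+Rb+\int(1-\Theta)d+\int\Theta(d+\mathbf h'\cdot\mathbf F)\le\delta\mathcal C. \tag{3.11}
$$

*Expansion near the profile.* A direct computation, using $\tilde\rho'/\tilde\rho=-\tilde u'/\tilde u$, gives
$$
d+\mathbf h'\cdot\mathbf F=\rho\varphi+\mu u_x\Big(\frac{u_x}\theta-\frac{\tilde u'}{\tilde\theta}-\frac{\psi\tilde\theta'}{\tilde\theta^2}\Big)+\kappa\theta_x\Big(\frac{\theta_x}{\theta^2}-\frac{\tilde\theta'}{\tilde\theta^2}\Big), \tag{3.12}
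$$
$$
\varphi=\psi\Big(\frac{u\tilde u'}{\tilde\theta}-\frac{R\tilde u'}{\tilde u}+\frac{(R\theta+u\psi/2)\tilde\theta'}{\tilde\theta^2}\Big)+\vartheta\Big(\frac{c_vu\tilde\theta'}{\tilde\theta^2}+\frac{R\tilde u'}{\tilde\theta}\Big).
$$
Let $w=e^{-c_*x}$. Let $\mathbf l(x)$ be the pair of brackets in $\varphi$, evaluated at $V=\tilde V$. Then $|\mathbf l|+|\mathbf l'|\le C\delta w$, and the stationary equations say that
$$
\tilde\rho\,\mathbf l=\Big(\frac{\mu\tilde u''}{\tilde\theta},\ \frac{\kappa\tilde\theta''+\mu\tilde u'^2}{\tilde\theta^2}\Big).
$$
Put $\mathbf p=(\mu\tilde u'/\tilde\theta,\ \kappa\tilde\theta'/\tilde\theta^2)$. The part of the last two terms of (3.12) that is linear in $(W,W_x)$ equals $(\mathbf p\cdot W)_x-\tilde\rho\,\mathbf l\cdot W$. Thus on $\mathcal N$,
$$
\begin{aligned}
d+\mathbf h'\cdot\mathbf F={}&\frac{\mu\psi_x^2}\theta+\frac{\kappa\vartheta_x^2}{\theta^2}+(\mathbf p\cdot W)_x+(\rho-\tilde\rho)\,\mathbf l\cdot W\\
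&+O\big(\delta w\,[(1+\rho)|W|^2+|W_x|^2]\big).
\end{aligned}
$$

*The error terms.* We integrate the last three terms against $\Theta$.

- By Lemma 7, $\big|\int\Theta(\mathbf p\cdot W)_x\big|=\big|\int\Theta_x\,\mathbf p\cdot W\big|\le\delta\mathcal C$.
- By (2.3) and (3.10), the $O$-term contributes at most $C\delta D$.
- For the remaining term, let $\hat W$ be a smooth function of $W$ that equals $W$ for $|W|\le7r/2$ and vanishes for $|W|\ge4r$. Then $\hat W=W$ where $\Theta\ne0$. Also $|\hat W|^2\le C\min(1,xD)$ and $\|\hat W_x\|^2\le CD$. Since $\Theta(\rho-\tilde\rho)=n_x+(1-\Theta)\tilde\rho$, Lemmas 7 and 8 give
$$
\Big|\int\Theta(\rho-\tilde\rho)\,\mathbf l\cdot W\Big|\le\int|n|\,|(\mathbf l\cdot\hat W)_x|+C\delta\int w(1-\Theta)\le\delta\mathcal C.
$$

*Conclusion.* On $\mathcal N$ we have $|W_x|^2\le C(d+\delta^2w)$ and $d\le C(|W_x|^2+\delta^2w)$. Hence
$$
D\le C\int\big[\Theta|W_x|^2+(1-\Theta)d\big]+C\delta^2\int w\,(1-\Theta+1_{\mathcal O_1}).
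$$
The last term is at most $\delta^2\mathcal C$, by Lemma 7 and (2.3). So (3.11) becomes
$$
(E-L)'+c(D+b)\le\delta\mathcal C.
$$
Integrating over $[0,t]$ for each $t\le T$ gives $N\le CE(0)+C\delta(1+N)$. The constant $C$ is structural, so the last term can be absorbed when $\delta\le\delta_*$. ∎

## 4. From the entropy bound to uniform estimates

**Proposition 9.** Assume (ND) or (DG), with $\delta\le\delta_0$. Let $U_0$ have size $M$, and suppose $N(T)\le N_0$. Then there is $K=K(M,N_0)$, independent of $T$ and $\delta$, such that $K^{-1}\le\rho,\theta\le K$ on $[0,T]\times\mathbb R_+$ and
$$
\sup_{[0,T]}\|U-\tilde U\|_{H^1}^2+\int_0^T\big(\|\phi_x\|^2+\|W_{xx}\|^2+\|\Delta\|^2\big)dt\le K,
$$
where $\Delta=|W_x|+|U-\tilde U|/(1+x)$.

*Proof.* The constant $K$, and the constants implied by $\asymp$, may depend on $M$ and $N_0$.

*Step 1: the density.* In the Lagrangian variable $y=\xi+\int_0^tm$, with $v=1/\rho$, the equations give
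$$
u_t=\sigma_y,\qquad \mu v_t=\sigma v+R\theta.
$$
Fix $t_1\le T$ and a unit interval $I$ of particles that are in the domain at time $t_1$. They are in the domain for all $t\le t_1$. The bound on $E$ and Jensen's inequality give
$$
\int_Iv\,dy\asymp1,\qquad\int_I\theta\,dy\asymp1,\qquad\int_I|u|\,dy\le K.
$$
Let $\mathcal A(t)=\exp\big(\mu^{-1}\int_0^t\int_I\sigma\,dy\,dt'\big)$. From $u_t=\sigma_y$ we get $\big|\int_0^t\sigma(t',y)\,dt'-\mu\ln\mathcal A(t)\big|\le K$ for $y\in I$. Solving the equation for $v$,
$$
v(t,y)\asymp\mathcal A(t)\Big(1+\int_0^t\frac{\theta(t',y)}{\mathcal A(t')}\,dt'\Big). \tag{4.1}
$$
Integrating over $I$ gives $\mathcal A\mathcal Z\asymp1$, where $\mathcal Z=1+\int_0^t\mathcal A^{-1}$. This means $\mathcal Z'/\mathcal Z\asymp1$. Hence
$$
K^{-1}e^{-K(t-t')}\le\frac{\mathcal A(t)}{\mathcal A(t')}\le Ke^{-(t-t')/K}\qquad(t'\le t). \tag{4.2}
$$

At each time, $\theta\asymp1$ at some point of $I$. The functions $\max(\theta,2\theta_+)^{1/2}$ and $\ln\min(\theta,\theta_+/2)$ vary only on $\mathcal O_1$. Integrate their derivatives and use Cauchy–Schwarz. With $\bar v=\max_Iv$, this gives
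$$
K^{-1}e^{-K\sqrt D}\le\theta\le K(1+D\bar v)\qquad\text{on }I. \tag{4.3}
$$
By (4.1)–(4.3), $\bar v(t)\le K+K\int_0^tD\bar v\,dt'$, so $\bar v\le K$ by Gronwall's lemma.

For $t\le1$, (4.1) and (4.2) give $v\ge1/K$. For $t\ge1$, (4.1)–(4.3) and Jensen's inequality give
$$
v\ge K^{-1}\int_{t-1}^te^{-K\sqrt D}dt'\ge1/K.
$$
Thus $\rho\asymp1$. The bound on $E$ and (2.1) then give $\|\phi\|+\|\psi\|\le K$.

*Step 2: the lower bound on $\theta$.* Given $t$, put $t_0=0$ if $t\le2$. Otherwise choose $t_0\in[t-2,t-1]$ with $D(t_0)\le N_0$. Let $\bar\theta=1+\|\theta\|_{L^\infty}$. By (4.3),
$$
\theta(t_0,\cdot)\asymp1,\qquad\|W(t_0)\|_{H^1}\le K,\qquad\int_{t_0}^t\bar\theta\,dt'\le K.
$$
For a suitable $K_1=K_1(M,N_0)$ we have
$$
c_v\rho\dot\theta-\kappa\theta_{xx}\ge-\frac{P^2}{4\mu}\ge-K_1c_v\rho\theta^2.
$$
Let $\underline\theta'=-K_1\underline\theta^2$ with $\underline\theta(t_0)=\frac12\inf\theta(t_0,\cdot)$. Testing with $(\underline\theta-\theta)^+$ shows that $\theta\ge\underline\theta\ge1/K$ on $[t_0,t]$.

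*Step 3: the $L^2$ norm of $\vartheta$.* Let $\varpi=c_v\vartheta+\psi^2/2$. Then
$$
\rho\dot\psi=\sigma_x-\rho u\tilde u',\qquad
\rho\dot\varpi=(\kappa\theta_x+\sigma\psi)_x+\sigma\tilde u'-\rho u(c_v\tilde\theta'+\psi\tilde u').
$$
Put $\mathcal Y=1+\int(\vartheta^2+\psi^4)$. Then $\|P-P_+\|^2\le K\mathcal Y$ and $\|P\psi\|^2\le K\bar\theta\mathcal Y$. Test the first equation with $\psi$ and $\psi^3$, and the second with $\varpi$:
$$
\frac d{dt}\int\rho(\psi^2+\psi^4)+c\big(\|\psi_x\|^2+\|\psi\psi_x\|^2\big)\le K\bar\theta\mathcal Y,
$$
$$
\frac d{dt}\int\rho\varpi^2+c\|\vartheta_x\|^2\le K\big(\|\psi_x\|^2+\|\psi\psi_x\|^2+\bar\theta\mathcal Y\big).
$$
Add a large multiple of the first inequality to the second, and apply Gronwall's lemma on $[t_0,t]$. We obtain $\|W(t)\|\le K$. We also obtain that $\|W_x\|^2$, and hence $\|\Delta\|^2$, has integral at most $K$ over each time interval of length at most 2.

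*Step 4: the $H^1$ norm.* Let $\nu=\ln(\rho/\tilde\rho)$, so that $\dot\nu=-\psi_x-\psi\tilde\rho'/\tilde\rho$. Subtracting the stationary equations from (1.1) gives
$$
\begin{aligned}
\rho(\nu_x/\rho)^{\cdot}=(\dot\nu)_x&=-\psi_{xx}+O(\Delta),\\
\rho\dot\psi-\mu\psi_{xx}&=-P\nu_x+O(K\Delta),\\
c_v\rho\dot\vartheta-\kappa\vartheta_{xx}&=-P\psi_x+\mu\psi_x^2+O(K\Delta).
\end{aligned}\tag{4.4}
$$
Thus $\zeta=\mu\nu_x/\rho+\psi$ satisfies
$$
\rho\dot\zeta=-\mu^{-1}\rho P(\zeta-\psi)+O(K\Delta). \tag{4.5}
$$
In Lagrangian variables this is an ordinary differential equation on a shrinking domain. So we may test it with $\zeta$, and the boundary term has a favourable sign. Since $P\ge1/K$,
$$
\frac d{dt}\int\rho\zeta^2+K^{-1}\int\rho\zeta^2\le K(\bar\theta+\|\Delta\|^2).
$$
The right side has bounded integrals over unit intervals. Hence $\|\nu_x\|\le K$.

Test the last two equations of (4.4) with $-\psi_{xx}/\rho$ and $-\vartheta_{xx}/\rho$, using $W(t,0)=0$:
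$$
\begin{aligned}
\frac d{dt}\|\psi_x\|^2+K^{-1}\|\psi_{xx}\|^2&\le K(1+\|W\|_{L^\infty}^2)(\|\psi_x\|^2+\|\nu_x\|^2)+K\|\Delta\|^2,\\
\frac d{dt}\|\vartheta_x\|^2+K^{-1}\|\vartheta_{xx}\|^2&\le K(1+\|W\|_{L^\infty}^2)\|W_x\|^2+K\|\psi_x\|^3\|\psi_{xx}\|+K\|\Delta\|^2.
\end{aligned}\tag{4.6}
$$
Here $\|W\|_{L^\infty}^2\le K\|W_x\|$. Apply Gronwall's lemma on $[t_0,t]$ to the first inequality and then to the second. This gives $\|U-\tilde U\|_{H^1}\le K$, and so $\theta\le K$.

*Step 5: integrability in time.* Since $\theta\asymp1$, (2.1) and (2.3) give $\|W_x\|^2\le KD$. Hardy's inequality gives $\|W/(1+x)\|^2\le KD$. Next,
$$
\frac d{dt}\int\frac{\rho\nu^2}{1+x}=-m\nu(t,0)^2-\int\frac{\rho u\nu^2}{(1+x)^2}+2\int\frac{\rho\nu\dot\nu}{1+x}.
$$
Here $m\nu(t,0)^2\le Kb$, $\|\dot\nu\|^2\le KD$ and $-u\nu^2\ge c\nu^2-K\psi^2$. Therefore $\int_0^T\|\nu/(1+x)\|^2dt\le K$, and so $\int_0^T\|\Delta\|^2dt\le K$.

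Finally, (4.4) and (4.5) give
$$
\frac d{dt}\int\rho(\zeta^2-\psi^2)\le2\int\rho\dot\zeta(\zeta-\psi)-2\mu\int\psi_x\dot\nu\le-K^{-1}\|\nu_x\|^2+K\|\Delta\|^2.
$$
This bounds $\int_0^T\|\nu_x\|^2dt$. It also bounds $\int_0^T\|\phi_x\|^2dt$, because $\phi_x=\rho\nu_x+\phi\tilde\rho'/\tilde\rho$. Then (4.6) bounds $\int_0^T\|W_{xx}\|^2dt$. ∎

**Corollary 10.** If $N(T)\le N_0$ throughout the maximal interval of existence, then the solution is global and satisfies (1.3), with $K=K(M,N_0)$, and (1.4).

*Proof.* Global existence and (1.3) follow from Proposition 9 and the local theory.

The function $\|W_x\|^2+\int\nu_x^2/\rho$ is integrable on $(0,\infty)$. By (4.4) and (4.6), its derivative is bounded above by an integrable function. So it tends to zero. The inequality $\|f\|_{L^\infty}^2\le2\|f\|\|f_x\|$, applied to $\nu$ and $W$, and the formula for $\phi_x$ now give (1.4). ∎

## 5. Proofs of the theorems

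**Proof of Theorem 1.** For data of size $M$ we have $E(0)\le E_M$, where $E_M$ depends only on $M$ and structural constants. Proposition 3 gives $N(T)\le C(E_M+1)$ for every $T$ in the interval of existence. Apply Corollary 10. ∎

**Proof of Theorem 2.** Suppose $N(T)\le N_0$, with $N_0$ to be chosen, so that Proposition 9 applies. Put
$$
\mathcal H=R\Phi(\tilde\rho/\rho)+c_v\Phi(\theta/\tilde\theta),\qquad \mathcal E=\tilde\theta\mathcal H+\frac{\psi^2}2,\qquad
\tilde D=\int\tilde\theta\Big(\frac{\mu\psi_x^2}\theta+\frac{\kappa\vartheta_x^2}{\theta^2}\Big).
$$
The standard relative energy identity [1, proof of Lemma 2.2] holds for any stationary solution. It reads
$$
\frac d{dt}\int\rho\mathcal E+R\theta_-b+\tilde D=\int(\mathcal R_1+\mathcal R_2), \tag{5.1}
$$
where
$$
\mathcal R_1=-\rho\tilde u'\psi^2+\rho\tilde\theta'\big[\tilde u\mathcal H-\psi(s-\tilde s)\big],
$$
$$
\mathcal R_2=-(\kappa\tilde\theta''+\mu\tilde u'^2)\Big(\frac{\phi\vartheta}{\tilde\rho\tilde\theta}+\frac{\vartheta^2}{\tilde\theta\theta}\Big)+\frac{2\mu\tilde u'\psi_x\vartheta}\theta+\frac{\kappa\tilde\theta'\vartheta\vartheta_x}{\theta^2}-\frac{\mu\tilde u''\phi\psi}{\tilde\rho}.
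$$
By (2.1), $|\mathcal R_2|\le K\delta\Delta^2$.

For $\mathcal R_1$ we use the sign of $\tilde u'$, as in the small-data theory [2, 8]. The stationary temperature equation gives
$$
\tilde\theta'=(\gamma-1)\frac{\tilde\theta\tilde u'}{|\tilde u|}+O\Big(\frac\delta{(1+x)^2}\Big).
$$
The integrated stationary equations, with $M_+=1$, give
$$
\mu|\tilde u|\tilde u'+(\gamma-1)\kappa\tilde\theta'=\frac{\gamma+1}2m_+(\tilde u-u_+)^2\ge0.
$$
Hence $\tilde u'\ge-C\delta(1+x)^{-2}$, and
$$
\mathcal R_1\le-(\tilde u')^+\rho\,\mathcal P+K\delta\Delta^2,\qquad
\mathcal P=\psi^2+(\gamma-1)\tilde\theta\Big(\mathcal H+\frac{\psi(s-\tilde s)}{|\tilde u|}\Big).
$$

Let $S=(s-\tilde s)/(c_v+R)$. By convexity, $\mathcal H\ge(c_v+R)(e^S-1-S)$. For small $\delta$ we have $\gamma R\tilde\theta/\tilde u^2\le4/3$. Completing the square in $\psi$ gives
$$
\mathcal P\ge\gamma R\tilde\theta\,\big(e^S-1-S-S^2/3\big),
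$$
which is nonnegative for $S\ge-1$. Where $S<-1$ we have $|U-\tilde U|\ge c$. Thus $\mathcal P\ge-K|U-\tilde U|^6$ everywhere.

Since $|\tilde u'|\le C\delta$ and $\int|f|^6\le4\|f\|^4\|f_x\|^2$, Proposition 9 yields
$$
\int_0^t\!\!\int(\mathcal R_1+\mathcal R_2)\le K\delta\qquad(t\le T).
$$
By (2.1), (2.3) and the bounds of Proposition 9,
$$
\Big|E-\int\rho\mathcal E/\tilde\theta\Big|\le K\sqrt\delta,\qquad D\le C\tilde D+K\delta^2D.
$$
So (5.1) implies
$$
N(T)\le C_1E_M+K(M,N_0)\sqrt\delta,
$$
with a structural constant $C_1\ge1$.

Choose $N_0=C_1E_M+1$, and then $\delta_M$ so small that $K(M,N_0)\sqrt{\delta_M}\le1/2$. The function $N(T)$ is continuous and $N(0)<N_0$. Therefore $N(T)\le N_0$ throughout the interval of existence. Corollary 10 completes the proof. ∎
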